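\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A Sum Rule for Quantum Fluctuations in Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum indeterminacy of length that is recorded in the phase of light must also respond to the pressure of that light. This response is used to bound the noise of an interferometer from below. For linear, passive dynamics and a readout with uncorrelated shot noise and force noise, the noise in any band exceeds an integral of the zero-point spectrum of geometry over all higher frequencies, with a coefficient that is optimal for wide bands. No spectral shape, field equation or Lorentz invariance is assumed. Hogan's holographic random walk is recovered as the minimum over laser power of a stronger bound, and his estimate of a flat strain spectrum becomes an inequality with an explicit coefficient. The sum rule also makes audio-band noise a test of vacuum fluctuations at the light-crossing frequency. If these have the spectrum of the pixellon model, the noise of Advanced LIGO limits their strength to $\alpha<0.02$, compared with the previous limit of $0.7$. The limit concerns zero-point fluctuations. It does not constrain classical or highly excited fields, including the Planck-temperature state in which that model was formulated.
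\end{abstract}
\maketitle

\section{Introduction}

No quantum fluctuation of geometry has yet been detected. Perturbative quantum gravity predicts length fluctuations far too small to observe \cite{JR94,Carney,Freidel,Afshordi}, but several proposals have them accumulate like a random walk, to a variance of order $l_PL$ over a distance $L$ \cite{AC,Hogan,Hogan12,VZ}. Here $l_P=ct_P=\sqrt{\hbar G_N/c^3}$. Hogan \cite{Hogan} postulated a commutator for positions at different times and argued that the arm difference of a Michelson interferometer then wanders in a time $t$ by
\begin{equation}\label{hogan}
\langle\Delta l^2\rangle> g\,c\,l_P t,\qquad g=\sin\theta\,\sin^22\theta,
\end{equation}
where $\theta$ is the angle of incidence on the beamsplitter. He estimated a flat equivalent strain spectrum $h^2\approx t_P$, up to factors of order unity.

The Holometer has since excluded a developed form of that shear model and constrained a rotational one \cite{Chou,Richardson}. Current searches \cite{Patra,GQuEST} are motivated by the vacuum fluctuations proposed by Verlinde and Zurek \cite{VZ}. Their benchmark spectrum is that of the ``pixellon'' model \cite{Li,Bub}, with a strength $\alpha$ expected to be of order unity. It peaks near the light-crossing frequency, about 20 kHz for LIGO, and is very small in the audio band. The best limits we know of are $\alpha\lesssim0.7$ with the model's infrared cutoff and $\alpha\lesssim0.1$ without it \cite{Li,GQuEST}.

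These limits treat geometry as a signal that acts on light. If the fluctuations are quantum mechanical, however, the light also acts on geometry. Large zero-point motion implies a large compliance, and the compliance extends to frequencies far below those of the motion itself. Radiation pressure noise then drives the geometry in the band where interferometers are quietest. In this paper that observation is made into a sum rule, which strengthens Eq.~(\ref{hogan}) and applies to any passive commutator. With LIGO's published noise it lowers the limit on vacuum fluctuations of the benchmark spectrum by a factor of 35.

The tools are established ones. They are the fluctuation-dissipation relation \cite{Kubo}, the quantum limit of a linear position meter \cite{Caves,JR90,BK,DK}, and the method of bounding a passive response with auxiliary analytic functions \cite{Bernland,Cassier,Caprini}. The closest earlier works are those of Jaekel and Reynaud \cite{JR94} and Pang and Chen \cite{Pang}, who treated the quantum coupling of a length measurement to ordinary gravitons. To our knowledge the sum rule for measured noise, and its consequences for holographic fluctuations, are new.

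\section{Quantum geometry defined by a commutator}

Let $x=x_M+x_G$ be the arm difference measured by the light, where $x_M$ comes from ordinary motion of the optics and $x_G$ from geometry. For a metric perturbation in synchronous gauge,
\begin{equation}\label{xg}
x_G=\int_0^L dr\,[u_1(r)-u_2(r)],
\end{equation}
where $u_j$ is the longitudinal strain along arm $j$. Light modulated at frequency $\omega=2\pi f$ weights this integrand by $\cos[\omega(L-r)/c]$ \cite{Li}. We use measurements made at $\omega L/c\ll1$ and adopt the usual long-wavelength approximation, in which the weight is unity. For LIGO below 450 Hz it differs from unity by less than $10^{-3}$. The operator $x_G$ may fluctuate at any frequency, and it need not come from a metric.

The light records $x$ because its energy depends on $x$, through
\begin{equation}\label{coupling}
H_{\rm int}=-xF,\qquad F=(P_1-P_2)/c,
\end{equation}
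where $P_j$ is the power in arm $j$. For a metric this is the usual coupling $-\frac12\int h_{ij}T^{ij}$. The same term makes $F$ a force on $x$. We make two hypotheses about the unperturbed operator $x^{(0)}$.

{\em Linearity.} The commutator $C(t)=i[x^{(0)}(t),x^{(0)}(0)]$ is a stationary c-number, and the light couples to $x$ only through Eq.~(\ref{coupling}). The Heisenberg equations then give exactly
\begin{equation}\label{response}
x(t)=x^{(0)}(t)+\frac1\hbar\int_{-\infty}^t C(t-t')F(t')\,dt'.
\end{equation}

{\em Passivity.} The commutator has a spectral representation in squared frequency $s$,
\begin{equation}\label{spectral}
C(t)=\hbar\int_0^\infty d\mu(s)\,\frac{\sin\sqrt s\,t}{\sqrt s},
\end{equation}
with $\mu=\mu_M+\mu_G$, both parts positive, and $\int d\mu/(1+s)<\infty$. Positivity holds in a ground state, in a thermal state, and whenever populations do not increase with energy. A free mass $m$ has $d\mu=\delta(s)ds/m$.

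The compliance, or displacement per unit force, is the value at $z=\omega^2+i0$ of
\begin{equation}\label{chi}
\chi(z)=\int_0^\infty\frac{d\mu(s)}{s-z},
\end{equation}
so that $\im\chi=\pi\,d\mu/ds$. All spectral densities below are symmetrized and one-sided. In any state the spectrum of $x^{(0)}$ is at least $2\hbar\im\chi$. The geometric part of this minimum,
\begin{equation}\label{zero}
S_0(f)=2\hbar\im\chi_G,
\end{equation}
is the {\em zero-point spectrum} of geometry. In the ground state it is the whole spectrum of $x_G^{(0)}$, and at temperature $T$ the whole spectrum is $S_0\coth(\hbar\omega/2k_BT)$ \cite{Kubo}. A change of variable gives
\begin{equation}\label{static}
\int_{\omega^2}^\infty\frac{d\mu_G(s)}{s}=\frac1{\pi\hbar}\int_f^\infty S_0(f')\frac{df'}{f'}.
\end{equation}

\section{Back-action on geometry in an idealized interferometer}

\subsection{Quantum Limit at a Single Frequency}

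The calibrated output of a linear position meter is $x^{(0)}+Z+\chi F^{(0)}$. Here $Z$ is the readout noise and $F^{(0)}$ is the fluctuating force, both independent of $x^{(0)}$. Their spectra obey the uncertainty relation \cite{BK,DK}
\begin{equation}\label{meter}
S_ZS_F\,(1-\rho^2)\ge\hbar^2,\qquad \rho^2=|S_{ZF}|^2/S_ZS_F .
\end{equation}
An interferometer on resonance, with unsqueezed light and phase readout, has $\rho=0$. Its output spectrum $S$ then satisfies
\begin{equation}\label{power}
S\ge 2\hbar\im\chi+S_Z+\hbar^2|\chi|^2/S_Z .
\end{equation}
Minimizing over $S_Z$ gives the standard quantum limit,
\begin{equation}\label{sql}
S\ge2\hbar\,(|\chi|+\im\chi).
\end{equation}
Optical loss and classical noise only strengthen this inequality.

For $\rho\ne0$ the meter contributes at least $2(1-\rho)|\chi|\sqrt{S_ZS_F}$, which by Eq.~(\ref{meter}) is at least $2\hbar|\chi|/\kappa$, where
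\begin{equation}\label{kappa}
\kappa=\sqrt{(1+\rho)/(1-\rho)}.
\end{equation}
Equation~(\ref{sql}) and its consequences then hold with $\kappa S$ in place of $S$. We set $\rho=0$ until the comparison with data.

\subsection{Sum Rule for a Band of Frequencies}

Equation~(\ref{sql}) alone does not limit $\mu$. Modes above the measured frequency give positive compliance, modes below it give negative compliance, and the two can cancel. Analyticity prevents them from cancelling over a whole band.

Take a band $0<f_1\le f\le f_2$, and set $a=\omega_1^2$ and $b=\omega_2^2$. We assume that $\mu$ has a H\"older continuous density in a neighborhood of $[a,b]$, so that $\chi(v+i\eta)$ converges uniformly for $v$ in the band as $\eta\to0^+$. On the plane cut along $[a,b]$ define
\begin{equation}
q(z)=\sqrt{\frac{z-a}{z-b}},\qquad R(z)=(z-b)\,q(z),
\end{equation}
with $\re q>0$. For a constant $q_*$ with $f_1/f_2\le q_*<1$, let
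\begin{equation}\label{phi}
\Phi(z)=\frac1{R(z)}\,\frac{q(z)-q_*}{q(z)+q_*}.
\end{equation}

The second factor has modulus at most one, and exactly one on the cut, where $q$ is imaginary. For $0\le s<a$ we have $q\le f_1/f_2$ and $R<0$. For $s>b$ we have $q>1$ and $R>0$. Hence $\Phi(s)\ge0$ at every $s\ge0$ outside the band.

The function $\Phi$ vanishes at infinity and has integrable singularities at $a$ and $b$. Cauchy's formula therefore gives
\begin{equation}
\Phi(z)=\frac1\pi\int_a^b\frac{\im\Phi(v)}{v-z}\,dv,
\end{equation}
where values on the cut are taken from above. Put $z=s+i\eta$, take the real part, and integrate against $\mu$:
\begin{equation}
\int d\mu(s)\re\Phi(s+i\eta)=-\frac1\pi\int_a^b\im\Phi(v)\re\chi(v+i\eta)\,dv.
\end{equation}
The left integrand is dominated by $1/|R(s)|$, which is $\mu$-integrable, so we may let $\eta\to0$. In the band $d\mu=\im\chi\,dv/\pi$. Moving that part of the left side to the right leaves the identity
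\begin{equation}\label{identity}
\int_{s\notin[a,b]}\Phi\,d\mu=-\frac1\pi\int_a^b\im(\Phi\chi)\,dv .
\end{equation}

Now bound $-\im(\Phi\chi)$ by $|\Phi||\chi|$, add $\int_a^b|\Phi|\,d\mu$ to both sides, and use Eq.~(\ref{sql}). The result is the sum rule
\begin{equation}\label{sumrule}
2\hbar\int_0^\infty|\Phi(s)|\,d\mu(s)\le\bar S,
\end{equation}
where
\begin{equation}
\bar S=\frac1\pi\int_a^b\frac{S\,dv}{\sqrt{(v-a)(b-v)}}
\end{equation}
is a normalized average of the measured noise over the band. Every mode now enters with the same sign. The mirrors can be dropped, and $\mu$ replaced by $\mu_G$, without knowing anything more about them.

Real spectra contain narrow lines, which could dominate $\bar S$. To control them, choose a smooth positive envelope $B(v)\ge S$ and multiply $\Phi$ by
\begin{equation}\label{outer}
O(z)=\exp\left[-\frac{R(z)}\pi\int_a^b\frac{\ln B(v)\,dv}{(z-v)|R(v)|}\right].
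\end{equation}
This function is analytic and bounded off the cut, positive on the rest of the real axis, and of modulus $1/B$ on the cut. The same steps give $2\hbar\int|\Phi O|\,d\mu\le1$.

For $s>b$, $1/O(s)$ is the geometric mean of $B$ with probability density $R(s)/[\pi(s-v)|R(v)|]$. For $s\ge4b$ this density is at most $2/\sqrt3$ times the one defining $\bar S$. Suppose that $B$ equals a floor $B_0$, except for lines of total weight $\delta$ where it is at most $\Lambda B_0$. For modes above $2f_2$, the sum rule then holds with
\begin{equation}\label{lines}
\bar S\ \to\ B_0\,\Lambda^{2\delta/\sqrt3}.
\end{equation}

\subsection{Lower Bounds on Noise from the Spectrum and the Commutator}

First choose $q_*=f_1/f_2$. For $s>b$ the inequalities $q>1$ and $R<s$ give $\Phi>\lambda/s$, where
\begin{equation}
\lambda=(f_2-f_1)/(f_2+f_1).
\end{equation}
Equations~(\ref{static}) and (\ref{sumrule}) then yield
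\begin{equation}\label{main}
\bar S\ \ge\ \frac{2\lambda}{\pi}\int_{f_2}^\infty S_0(f)\,\frac{df}{f}.
\end{equation}
This is the central result. The noise measured in one band limits the zero-point noise summed over every octave above it, whatever the laser power or mirror mass.

The same sum rule bounds the commutator itself. By Eq.~(\ref{spectral}),
\begin{align}
D(\tau)&\equiv\int_0^\tau C_G(t)\,dt=\hbar\int d\mu_G\,\frac{1-\cos\sqrt s\,\tau}{s}\nonumber\\
&\le2\hbar\int d\mu_G\,\min\left(\frac{\tau^2}4,\frac1s\right).\label{D}
\end{align}
Suppose that $\omega_2\tau\le2$ and $\epsilon\equiv\omega_1\omega_2\tau^2/4<\lambda$, and choose $q_*=(f_1/f_2)(1+\epsilon)/(1-\epsilon)$. There are three ranges of $s$.
\begin{itemize}
\item Below the band, $\Phi$ increases with $s$, so $\Phi\ge\Phi(0)=\epsilon/\omega_1\omega_2=\tau^2/4$.
\item In the band, $|\Phi|\ge2/(b-a)\ge\tau^2/4$.
\item Above the band, $s\Phi\ge(1-q_*)/(1+q_*)=(\lambda-\epsilon)/(1-\lambda\epsilon)\ge\lambda-\epsilon$.
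\end{itemize}
Thus $|\Phi|\ge(\lambda-\epsilon)\min(\tau^2/4,1/s)$ for all $s\ge0$, and
\begin{equation}\label{comm}
\bar S\ \ge\ (\lambda-\epsilon)\int_0^\tau C_G(t)\,dt .
\end{equation}

Both bounds are optimal for wide bands. Take infinitely heavy mirrors, and let geometry be a single oscillator of angular frequency $\pi/\tau\gg\omega_2$. An ideal meter with $S_Z=\hbar\chi$ has noise $2\hbar\chi(0)$ in the band. This equals both $(2/\pi)\int S_0\,df/f$ and $D(\tau)$, so Eqs.~(\ref{main}) and (\ref{comm}) become equalities as $\lambda\to1$ and $\epsilon\to0$.

\section{Predicted back-action noise in interferometer signals}

\subsection{Michelson Interferometer with a Holographic Commutator}

With the standard sign of $[x,p]$, and with Hogan's geometrical factor $g$ taken as given, the hypothesis of Ref.~\cite{Hogan} reads
\begin{equation}\label{holo}
C_G(t)=g\,c\,l_P\,t .
\end{equation}
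Suppose that it holds on some interval $0\le t\le t_0$, however short. Equation~(\ref{D}) then gives
\begin{equation}
\int d\mu_G\,\sinc^2(\sqrt s\,t/2)=g\,c\,l_P/\hbar=g/m_P
\end{equation}
on that interval, where $m_P$ is the Planck mass and $\sinc y=\sin y/y$. Letting $t\to0$ shows that the total weight of $\mu_G$ is $g/m_P$. Since $\sinc^2y<1$ for $y\ne0$, all of the weight lies at $s=0$. Passivity therefore forces Eq.~(\ref{holo}) to hold at all times, and geometry responds as a free mass $m_P/g$.

Where the optics also move as free masses, the two compliances have the same sign. Equation~(\ref{power}) gives
\begin{equation}\label{improved}
S\ge S_Z+\frac{S_H^2}{4S_Z}\ge S_H,\qquad S_H=\frac{2g\,c\,l_P}{\omega^2}.
\end{equation}
The spectrum $S_H$ is exactly that of a random walk with variance $gcl_Pt$. Hogan's Eq.~(\ref{hogan}) is thus the weaker of these two inequalities, and it can be attained only at the laser power for which $S_Z=S_H/2$. Its resemblance to the standard quantum limit of a Planck mass has been noticed before \cite{Hogan12}. As for any free mass, the noise is entirely an effect of the measurement \cite{Braginsky03}.

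The difference is large in practice. As an illustration, take $\theta=45^\circ$ and $S_Z^{1/2}=2.5\times10^{-19}\,{\rm m\,Hz^{-1/2}}$, the displacement sensitivity of GEO600 near 500 Hz \cite{Hild}. The first bound in Eq.~(\ref{improved}) is then about $3\times10^3$ times the second.

One may instead regard Eq.~(\ref{holo}) as approximate, and as limited to one round trip $\tau=2L/c$. Assume only that the mean of $C_G$ over that time is at least the value given by Eq.~(\ref{holo}). Then $D(\tau)\ge2g\,t_PL^2$, and Eq.~(\ref{comm}) gives the equivalent strain noise
\begin{equation}\label{flat}
h^2\equiv\bar S/L^2\ \ge\ 2(\lambda-\epsilon)\,g\,t_P .
\end{equation}
This replaces the estimate $h^2\approx t_P$ by an inequality with a definite coefficient. It needs no assumption about the commutator at later times or about averaging over reflections.

\subsection{Vacuum Fluctuations at the Light-Crossing Frequency}

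Consider next vacuum fluctuations with the pixellon spectrum \cite{Li,Bub,GQuEST}. Set $\xi=\omega L/c$. The strain $u$ is a scalar whose cross spectrum at separation $Ld$ is
\begin{equation}\label{pix}
\sqrt3\,A\,w(\xi)\sinc(\sqrt3\,\xi d),\qquad A=\frac{\alpha\sqrt{8\pi}\,t_P}{8\pi^2}.
\end{equation}
The infrared cutoff is $w=\xi^2/(1+\xi^2)$, and $w=1$ gives the model without it. For perpendicular arms along ${\bf n}_1$ and ${\bf n}_2$, Eq.~(\ref{xg}) gives
\begin{equation}
S_0=AL^2\,w(\xi)\,\sigma(\xi),\qquad\sigma(\xi)=\sqrt3\,N(\sqrt3\,\xi),
\end{equation}
where
\begin{equation}\label{N}
N(k)=2\int_0^1\!\!\int_0^1dr\,dr'\,[\sinc kd_1-\sinc kd_2],
\end{equation}
with $d_1=|r-r'|$ and $d_2=\sqrt{r^2+r'^2}$.

Equivalently, $N$ is the average over directions of ${\bf k}$ of
\[
\left|\int_0^1(e^{i{\bf k}\cdot{\bf n}_1r}-e^{i{\bf k}\cdot{\bf n}_2r})\,dr\right|^2 .
\]
The inequality $|e^{iy}-e^{iy'}|\le|y-y'|$ then gives $0\le N\le k^2/6$, or $0\le\sigma\le\sqrt3\,\xi^2/2$. Frullani's integral gives
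\begin{align}
I\equiv\int_0^\infty\sigma\,\frac{d\xi}\xi&=2\sqrt3\int_0^1\!\!\int_0^1dr\,dr'\,\ln\frac{d_2}{d_1}\nonumber\\
&=\sqrt3\,(\ln2+\pi/2)=3.921 .
\end{align}
With the cutoff, $w$ is increasing and $w(3)=0.9$, so
\begin{align}
\int_0^\infty w\sigma\,\frac{d\xi}\xi&\ge0.9\,I-\frac{\sqrt3}2\int_0^3(0.9-w)\,\xi\,d\xi\nonumber\\
&=0.9\,I-\frac{\sqrt3}4(\ln10-0.9)>2.92 .
\end{align}

Omitting $\xi<0.08$ lowers this by less than $10^{-5}$. We may also allow a thermal state at the temperature of a causal diamond, $k_BT=\hbar c/2\pi L$. The zero-point part of the spectrum is then a fraction $\tanh\pi\xi\ge1-2e^{-2\pi\xi}$ of the whole, which lowers the integral by at most $6\sqrt3/(2\pi)^4<0.007$. In either state,
\begin{equation}\label{J}
\int_{\xi>0.08}\frac{S_0}{L^2}\frac{df}f>2.9\,A>0.184\,\alpha\,t_P .
\end{equation}
For any band below $\xi=0.08$, Eq.~(\ref{main}) therefore predicts
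\begin{equation}\label{pixpredict}
h^2>0.117\,\lambda\,\alpha\,t_P .
\end{equation}

In LIGO below 450 Hz this is more than $10^5$ times the direct noise of Eq.~(\ref{pix}) with the cutoff. By Eq.~(\ref{static}), the geometry of LIGO's arms would have a static compliance of about $5\times10^{-4}\alpha$ m/N or more. For $\alpha=1$ that is 300 times the compliance of the mirrors at 40 Hz, whose response to quantum radiation pressure has been observed \cite{Yu}.

\subsection{Limits from Advanced LIGO}

The Livingston detector has $L=3995$ m, and its noise without squeezing is reported in Refs.~\cite{Yu,Tse}. We adopt the envelope
\begin{equation}\label{input}
B_0^{1/2}=3\times10^{-20}\,{\rm m\,Hz^{-1/2}},\qquad70\le f/{\rm Hz}\le450 ,
\end{equation}
for the total broadband noise, with nothing subtracted. For comparison, the lossless quantum noise for the parameters of Ref.~\cite{Yu} runs from $1.6$ to $2.3\times10^{-20}\,{\rm m\,Hz^{-1/2}}$ over this band. Here $\lambda=19/26$.

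We make three further allowances.
\begin{itemize}
\item The stated calibration error is 3\% in amplitude \cite{Yu}, a factor $1.061$ in power.
\item Ref.~\cite{Yu} models the unsqueezed noise with $\rho=0$, apart from a small detuning. We allow $\rho\le0.3$, the effect of a $17^\circ$ error in the readout angle, so $\kappa\le1.363$.
\item We allow lines with $\delta=0.01$ and $\Lambda=10^4$, a factor $1.113$ in Eq.~(\ref{lines}).
\end{itemize}
Their product is $1.61$. Equation~(\ref{main}) then gives, for any shape of spectrum,
\begin{equation}\label{limit}
\int_{900\,{\rm Hz}}^\infty\frac{S_0}{L^2}\frac{df}f<3.65\times10^{-3}\,t_P .
\end{equation}
Since 900 Hz corresponds to $\xi=0.075$, comparison with Eq.~(\ref{J}) yields
\begin{equation}\label{alpha}
\alpha<0.02 .
\end{equation}
Without the infrared cutoff, $2.9$ becomes $3.9$ for the ground state, and the limit is $\alpha<0.015$. These improve on the previous values, $0.7$ and $0.1$, by factors of 35 and about 7. We have not reanalyzed the data. The limits follow from Eq.~(\ref{input}) and the stated allowances, and they scale in proportion to $B_0$.

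An independent check comes from the first observing run, which used no squeezing and reached a strain noise below $10^{-23}\,{\rm Hz^{-1/2}}$ near 100 Hz \cite{Martynov}. Equation~(\ref{sql}) then requires $|\chi|<7.6\times10^{-6}$ m/N. The mirrors can cancel only $2.5\times10^{-7}$ m/N at that frequency, so $\alpha\lesssim0.02$ again, before allowances.

\subsection{Other Interferometers and Other Models}

Holographic scaling means that $S_0/L^2$ depends only on $fL$. The integral in Eq.~(\ref{limit}), taken over $\xi>0.08$, is then the same for every arm length, and the limit applies to tabletop instruments.

Those instruments observe at $\xi\sim1$, where the cosine weight in Eq.~(\ref{xg}) matters. Its effect can be bounded for any homogeneous, isotropic scalar strain, whatever its dispersion relation. At each frequency the cross spectrum of such a field is a positive mixture of functions $\sinc kd$. It is therefore enough to compare $N(k)$ with $N_*(k)$, defined by inserting a real weight of modulus at most one for each of $r$ and $r'$ in Eq.~(\ref{N}).

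For $k\le\pi$ the bracket in Eq.~(\ref{N}) is nonnegative, because $\sinc$ decreases on $[0,\pi\sqrt2]$. Hence $N_*\le N$. For $k>\pi$, Parseval's theorem bounds the weighted integral of $\sinc kd_1$ by $\pi/k$, while $|\sinc kd_2|\le1/kd_2$. Thus
\[
kN_*\le2\pi+4\ln(1+\sqrt2)<9.81 .
\]
Without weights, polar coordinates show that the integral of $\sinc kd_2$ is at most $\pi/k^2$, so
\[
kN\ge\int_{-\pi}^\pi\sinc^2(p/2)\,dp-2>2.86 .
\]
In all cases $N_*\le3.5N$. The observable zero-point strain spectrum of any such field with holographic scaling therefore has a logarithmic integral below $0.013\,t_P$ over $\xi>0.08$.

Four kinds of model escape these numerical limits.

First, classical noise has no commutator and produces no compliance. The pixellon model as formulated \cite{Li} represents vacuum fluctuations by a field with an ordinary gravitational commutator and an occupation number of order $L/l_P$. Equation~(\ref{alpha}) does not exclude that field. It shows that such a field cannot stand in for a linear vacuum with the same spectrum, and that a signal found at $\alpha\approx1$ could be at most about 2\% zero-point noise.

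Second, a displacement confined to the beamsplitter is driven only by the weaker light outside LIGO's arm cavities. Equations~(\ref{improved}) and (\ref{flat}) apply to it in a simple Michelson interferometer, but Eq.~(\ref{limit}) does not. We claim no new experimental limit on that case.

Third, geometry might be nonlinear enough that its response saturates under the light in the arms, or it might not be passive.

Fourth, an added interaction $\frac12\chi_cF^2$ would subtract a constant $\chi_c$ from the compliance. No such term of the required size arises in general relativity. It would have to be tuned to cancel the static compliance to about 2\%.

A driven measurement would test the commutator without assuming passivity or the absence of that term. Modulate $F$ with amplitude $F_0$ at a frequency near the peak of the spectrum, as in proposed measurements of the optical nonlinearity of the vacuum \cite{Mehdi}. The part of the output in quadrature with the drive measures $\im\chi$, to which $\chi_c$ does not contribute. After a time $t$, the statistical error in the observable zero-point spectrum is $2\hbar\sqrt{S/t}/F_0$. For the GQuEST design \cite{GQuEST}, $S^{1/2}=6.2\times10^{-19}\,{\rm m\,Hz^{-1/2}}$ and the predicted peak is $\alpha\,(2.9\times10^{-22})^2\,{\rm m^2\,Hz^{-1}}$. A drive of $10^{-8}$ N would reach $\alpha\approx10^{-3}$ in about seven hours. This estimate omits systematic errors, of which leakage of the drive into the readout is likely to be the most serious.

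\end{document}
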